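\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}

\title[Undecidability of the topological type in dimension three]{Undecidability of the topological type of a singular point in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract} We prove that the topological classification of isolated singular points of polynomial vector fields in $\R^3$ is algorithmically unsolvable. Even in a fixed degree, no algorithm decides whether a singular point is topologically equivalent to one explicit model, whether it is an isolated invariant set, or whether it has arbitrarily small homoclinic orbits. In our examples each answer is determined by a jet of fixed order.

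\section{Introduction}
Consider a vector field
$$
\xi=a_1(x,y,z)\frac{\partial}{\partial x}+a_2(x,y,z)\frac{\partial}{\partial y}+a_3(x,y,z)\frac{\partial}{\partial z}
$$
whose components are polynomials with rational coefficients, and which has an isolated zero at the origin. Two such fields are {\em topologically equivalent} at the origin when a germ of homeomorphism of $(\R^3,0)$ takes the oriented orbits of one to those of the other. We say that $\xi$ has {\em small homoclinic orbits} if every neighborhood of the origin contains a non-constant orbit that tends to the origin in both directions of time. Can the topological type of $\xi$ be computed from its coefficients?

Arnold studied this classification problem together with the problem of Lyapunov stability. He proved that neither has an algebraic solution \cite{Arn1}, and Ilyashenko proved that neither has an analytic one \cite{Ily}. Arnold then raised the question of algorithmic decidability, which he stated for stability \cite{Arn2}. Korda \cite{Kor} and Shevchenko, Liu and Liu \cite{SLL} have recently shown that Lyapunov stability and asymptotic stability, respectively, are undecidable in sufficiently large dimension. Both are invariants of the topological type. Korda leaves dimensions three and four open, and recalls Arnold's belief that undecidability may occur already in dimension three.

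We prove that it does for the topological classification. Put $\rho=x^2+y^2$ and
\begin{gather*}
g=\big((z-\rho)^2+\rho y^2\big)\big((z+\rho)^2+\rho x^2\big),\\
\xi_0=g\frac{\partial}{\partial z}-z\rho^2\Big(x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}+2z\frac{\partial}{\partial z}\Big).
\end{gather*}
The origin is the only bounded orbit of $\xi_0$ (Lemma \ref{lem:model}). Hence a field with small homoclinic orbits is not equivalent to $\xi_0$.

\begin{theorem}\label{th:undec}
Let ${\mathcal R}\subset\N$ be recursively enumerable. There is a polynomial vector field $\eta_\lambda$ on $\R^3$, with coefficients in $\Z[\lambda]$, that vanishes at the origin, has finitely many complex zeros for each $\lambda$, and satisfies the following for $\lambda\in\N$.
\begin{enumerate}
\item If $\lambda\notin{\mathcal R}$, then $\eta_\lambda$ is topologically equivalent to $\xi_0$ at the origin.
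\item If $\lambda\in{\mathcal R}$, then $\eta_\lambda$ has small homoclinic orbits.
\end{enumerate}
\end{theorem}

Taking $\mathcal R$ non-recursive, we see that three properties of an isolated singular point are undecidable for integer polynomial fields of a fixed degree in $\R^3$: being equivalent to $\xi_0$, being an isolated invariant set, and having small homoclinic orbits. The dimension is the least possible for the last property. Indeed, in the plane the reduction of singularities is effective, and it either gives the decomposition into sectors or shows that the point is a center or a focus \cite{Dum1}.

For real parameters we obtain a strong form of the theorems of Arnold and Ilyashenko on topological classification.

\begin{theorem}\label{th:line}
There is an affine line $\{\eta_\lambda\}_{\lambda\in\R}$ of polynomial vector fields on $\R^3$, each with an isolated zero at the origin, such that $\eta_\lambda$ has small homoclinic orbits for every rational $\lambda$, and is topologically equivalent to $\xi_0$ at the origin for every irrational algebraic $\lambda$ and for almost every real $\lambda$.
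\end{theorem}

Both theorems follow from one realization result. A {\em cosine sum of size $b$} is an expression
$$
F(t)=\sum_{i=1}^b c_i(t)\cos\big(2\pi Q_i(t)\big),
$$
where $c_i,Q_i$ are real Laurent polynomials with exponents between $-b$ and $b$. We regard it as the list of coefficients of the $c_i$ and $Q_i$.

\begin{theorem}\label{th:main}
For each $b\geq1$ there are an integer $n$ and an affine map $F\mapsto\xi_F$, defined over $\Q$, from cosine sums of size $b$ to polynomial vector fields on $\R^3$ of degree at most $n$, with the following property. Every $C^\infty$ vector field $\eta$ with the same $n$-jet as $\xi_F$ at the origin has an isolated zero there, and:
\begin{enumerate}
\item If $F(t)\geq1$ for all large $t$, then $\eta$ is topologically equivalent to $\xi_0$ at the origin.
\item If each of the inequalities $F(t)\geq1$ and $F(t)\leq-1$ has arbitrarily large solutions, then $\eta$ has small homoclinic orbits.
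\end{enumerate}
\end{theorem}

The model has surfaces of orbits that leave the origin and surfaces of orbits that enter it. A homoclinic orbit must go from one to the other through a thin region around $z=0$, which is crossed in one direction only. We put in this region a finite sequence of fast rotations and shears, chosen so that the mutual position of the surfaces at level $\rho$ is governed by $F(1/\rho)$.

The coding of Diophantine equations by sines of powers of one real variable goes back to Richardson \cite{Ric}; see also \cite{Wan,Lac}. Those codings nest one sine inside another, and we need a variant without nesting. The rescaling in Lemma \ref{lem:matrices} is similar to the approximate computation of polynomials by $2\times2$ matrices in \cite{BIZ}. The conjugacy in Proposition \ref{prop:slab} is obtained by Nelson's method of wave operators \cite{Nel}. Among earlier results on topological types in dimension three, the closest are Dumortier's non-stabilisable jets \cite{Dum2} and, on the positive side, the classification under conditions of Morse-Smale type in \cite{ACC}.

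We do not settle the stability problem itself in dimension three: all the singular points constructed here are unstable.

\section{The model singularity}\label{sec:model}
Write $w=(x,y)$ and let $\theta$ be the argument of $w$. Outside the $z$-axis we use the coordinates $(u,s,\theta)$, where
$$
u=\log\rho,\qquad s=z/\rho .
$$
Then $g=\rho^4G$ and
\begin{equation}\label{eq:model}
\rho^{-3}\xi_0=G\frac{\partial}{\partial s}-2s\frac{\partial}{\partial u},\qquad
G=\big((s-1)^2+\sin^2\theta\big)\big((s+1)^2+\cos^2\theta\big).
\end{equation}
We have $G\geq(s^2-1)^2$, and $G$ vanishes exactly on $\{s=1,\,y=0\}$ and $\{s=-1,\,x=0\}$. The involution
$$
\iota(x,y,z)=(y,x,-z)
$$
sends $\xi_0$ to $-\xi_0$.

\begin{lemma}\label{lem:model}
The positive $\xi_0$-orbit of a point with $y=0$ and $s=1/2$ tends to the origin, with $\rho$ decreasing and $1/2\leq s<1$. The origin is the only bounded orbit of $\xi_0$.
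\end{lemma}
\begin{proof}
Along the orbits of \eqref{eq:model}, $\theta$ is constant and $s$ does not decrease. If $y=0$ and $s\leq1$, then $s\to1$ and $u\to-\infty$, which gives the first statement. Take any other point outside the axis. If $x=0$ and $s\leq-1$, then $u\to+\infty$. Otherwise $s\to+\infty$, and $u$ has a finite limit because $\int^\infty s\,G^{-1}ds$ converges, so that $z\to+\infty$. Thus a bounded positive orbit outside the axis lies in $y=0$. By the symmetry $\iota$, a bounded negative orbit lies in $x=0$. Finally, the two half-axes are unbounded orbits.
\end{proof}

We divide $\R^3$ by means of the {\em sections} $\Sigma_a=\{z=a\rho\}$ into {\em slabs} $D[a,a']=\{a\rho\leq z\leq a'\rho\}$ and two {\em caps} $C^\pm=\{\pm z\geq2\rho\}$:
$$
\R^3=C^-\cup D[-2,-\tfrac12]\cup D[-\tfrac12,\tfrac12]\cup D[\tfrac12,2]\cup C^+ .
$$
These sets, and the maps between them, are considered as germs at the origin. Each section is identified with $\R^2$ by the coordinate $w$. Since $(s^2-1)^2-2s^2\geq s^4/16$ for $|s|\geq2$, we have
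\begin{equation}\label{eq:capspeed}
\xi_0(z)=g-2z^2\rho^2\geq z^4/16\quad\mbox{ on } C^\pm .
\end{equation}

For later use, we fix a smooth vector field $Y_0$ on the space $\R^2\times{\mathbb S}^1$ of the variables $(u,s,\theta)$ that equals \eqref{eq:model} for $1/4\leq s\leq3$. We take it bounded, with bounded derivatives, and with $u$-component at most $-1/3$. We also fix an integer $\Lambda$ such that $\Lambda-1$ is a Lipschitz constant for $Y_0$.

\section{Cosine sums and Diophantine equations}
In this section we deduce Theorems \ref{th:undec} and \ref{th:line} from Theorem \ref{th:main}. Note that the functions given by cosine sums form a ring, which contains $\sin^2\pi Q$ for every Laurent polynomial $Q$.

Let $P\in\Z[T_1,\ldots,T_k]$ have degree at most $D\geq1$, and let $P^h(T_0,\ldots,T_k)=T_0^DP(T_1/T_0,\ldots,T_k/T_0)$. Put $\ell=k+2$ and $C=(2k+2)!$, and consider the integer polynomials
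$$
R_j(t)=\frac{C}{\ell+j}\,t^{\ell+j},\qquad 0\leq j\leq k .
$$
Define $v_0=t^2\sin^2(\pi/t)$ and $v_j=t^2\sin^2\pi R_{j-1}(t)$ for $1\leq j\leq k+1$. Finally, put
$$
V=t^{2\ell-2}\sin^2\pi t+v_{k+1}+t^{-1}(v_1+\cdots+v_k)^{2D}+P^h(v_0,\ldots,v_k)^2 .
$$
This is a cosine sum with rational coefficients. It tends to $+\infty$ along the half-integers.

\begin{lemma}\label{lem:dioph}
If $P(a_1^2,\ldots,a_k^2)=0$ has a solution in $\Z^k$, then $\liminf_{t\to+\infty}V(t)=0$. Otherwise $V(t)>1$ for all large $t$.
\end{lemma}
\begin{proof}
Let $t=N+\delta$, where $N$ is a large integer and $|\delta|\leq t^{1-\ell}$. Put $\beta=CN^{\ell-1}\delta$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
R_j(t)=R_j(N)+N^j\beta+O(N^{j-\ell}),\qquad 0\leq j\leq k .
\end{equation}
Here $R_j(N)\in\Z$ and $j-\ell\leq-2$.

Given a solution $(a_1,\ldots,a_k)$, choose $\delta$ so that $\beta=\sum_{i=1}^ka_iN^{-i}$. Modulo $\Z$, we have $R_{j-1}(t)=a_j/N+O(N^{-2})$ for $1\leq j\leq k$, and $R_k(t)=O(N^{-2})$. As $N\to\infty$ we get
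$$
t^{\ell-1}\delta\to0,\qquad v_0\to\pi^2,\qquad v_j\to\pi^2a_j^2\quad(1\leq j\leq k),\qquad v_{k+1}\to0 .
$$
Hence $V(t)\to0$.

Conversely, assume that $V(t)\leq1$ for arbitrarily large $t$, and let $N$ be the integer nearest to such a $t$. The first term of $V$ gives $|\delta|\leq t^{1-\ell}$, so \eqref{eq:taylor} holds. Let $\epsilon_j$ be $R_j(t)$ minus its nearest integer, and put $\gamma=1/(4D)$. The second and third terms of $V$ give $\epsilon_j=O(t^{\gamma-1})$ for $0\leq j\leq k$. By \eqref{eq:taylor},
$$
N\epsilon_{j-1}-\epsilon_j\in\Z+O(N^{-2}),\qquad 1\leq j\leq k .
$$
Thus there are integers $a_j=O(t^\gamma)$ with $N\epsilon_{j-1}=a_j+O(t^{\gamma-1})$. It follows that
$$
t\sin\pi\epsilon_{j-1}=\pi a_j+O(t^{\gamma-1}),\qquad t\sin(\pi/t)=\pi+O(t^{-2}).
$$
Now $P^h(v_0,\ldots,v_k)$ is a form of degree $2D$ in these $k+1$ quantities. Therefore
$$
P^h(v_0,\ldots,v_k)=\pi^{2D}P(a_1^2,\ldots,a_k^2)+O(t^{2D\gamma-1}).
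$$
The left hand side has absolute value at most $1$, and the error is $O(t^{-1/2})$. For large $t$ the integer $P(a_1^2,\ldots,a_k^2)$ must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:undec}]
By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat}, $\mathcal R$ is the set of $\lambda\in\N$ for which a certain polynomial equation with coefficients in $\Z[\lambda]$ has a solution in natural numbers. Writing each unknown as a sum of four squares, we obtain $P_\lambda\in\Z[\lambda][T_1,\ldots,T_k]$ such that $\lambda\in\mathcal R$ if and only if $P_\lambda(a_1^2,\ldots,a_k^2)=0$ has an integer solution.

Let $V_\lambda$ be the corresponding function, with $D$ independent of $\lambda$. Then $F_\lambda=4V_\lambda-3$ is a cosine sum of fixed size with coefficients in $\Q[\lambda]$. By Lemma \ref{lem:dioph}, it is in case (1) of Theorem \ref{th:main} for $\lambda\in\N\setminus\mathcal R$, and in case (2) for $\lambda\in\mathcal R$. Let $\eta_\lambda$ be the field
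$$
\xi_{F_\lambda}+x^{n+1}\frac{\partial}{\partial x}+y^{n+1}\frac{\partial}{\partial y}+z^{n+1}\frac{\partial}{\partial z}
$$
multiplied by a positive integer that clears the denominators. Its homogeneous part of highest degree vanishes only at the origin of ${\mathbb C}^3$, so it has finitely many complex zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
Take $F_\lambda=4t^4(\sin^2\pi t+\sin^2\pi\lambda t)-3$ and $\eta_\lambda=\xi_{F_\lambda}$. The coefficients are affine in $\lambda$, and $F_\lambda\to+\infty$ along the half-integers. If $\lambda$ is rational, then $F_\lambda=-3$ at the multiples of its denominator.

If $F_\lambda(t)<1$ for arbitrarily large $t$, then the distance from $\lambda N$ to $\Z$ is $O(N^{-2})$ for infinitely many $N\in\N$. This fails for irrational algebraic $\lambda$ by Roth's theorem \cite{Rot}, and for almost every $\lambda$ by the Borel-Cantelli lemma.
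\end{proof}

\section{Twisting the model}
Let us construct $\xi_F$. We begin by writing $F$, up to a small error, as an entry of a product of matrices. Put $m=3b+1$ and
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
T(\rho)=\begin{pmatrix}0&-1\\1&\pi F(1/\rho)\end{pmatrix}.
$$
In the rest of the paper the estimates hold near the origin, with constants that may depend on $F$ and $\eta$. The exponents depend only on $b$.

\begin{lemma}\label{lem:matrices}
There are $2\times2$ matrices $B_1,\ldots,B_m$, whose entries are Laurent polynomials in $\rho$ with exponents between $-m$ and $2m$, such that
\begin{enumerate}
\item $\|\exp(\tau B_j)\|=O(\rho^{-m})$, uniformly for $|\tau|\leq\pi$.
\item $\exp(\pi B_m)\cdots\exp(\pi B_1)=T(\rho)+O(\rho)$.
\end{enumerate}
Their coefficients are affine functions of those of $F$, defined over $\Q$.
\end{lemma}
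\begin{proof}
We evaluate $c_i$ and $Q_i$ at $t=1/\rho$. Put $q=\rho^{2b+1}$ and $\Delta=\mbox{diag}(q^{-1},1)$. For $1\leq i\leq b$ define
$$
B_{3i-2}=-Q_i\,\Delta J\Delta^{-1},\qquad B_{3i-1}=qc_i\,\Delta S\Delta^{-1},\qquad B_{3i}=Q_i\,\Delta J\Delta^{-1},
$$
and let $B_m=J/2$. Property (1) holds because $\exp(\alpha J)$ is a rotation and $qc_i$ is bounded.

Since $SJ=-JS$, we have $\exp(\alpha J)S\exp(-\alpha J)=\exp(2\alpha J)S$. The upper right entry of this matrix is $\cos2\alpha$. The product of the first $3b$ exponentials is
$$
\Delta\Big(\mbox{Id}+\pi q\sum_{i=1}^bc_i\exp(2\pi Q_iJ)S+O(q^2\rho^{-2b})\Big)\Delta^{-1}.
$$
Conjugation by $\Delta$ divides the upper right entry by $q$ and multiplies the lower left entry by $q$. Hence the product equals
$$
\begin{pmatrix}1&\pi F(1/\rho)\\0&1\end{pmatrix}+O(\rho).
$$
Multiplying on the left by $\exp(\pi B_m)=J$, we obtain (2).
\end{proof}

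Fix an integer $M$ with $M>(2m+1)m$ and $M>4\Lambda$. Define
$$
d_j=(z-j\rho^{M+1})^2+\rho^{4M+2},\qquad d=d_1\cdots d_m,\qquad
\psi=\sum_{j=1}^m\frac{\rho^{2M}\det(w,B_jw)}{d_j}.
$$
The numerators in $\psi$ are polynomials in $w$ divisible by $\rho^M$. The polynomial vector field of Theorem \ref{th:main} is
$$
\xi_F=d\left(\xi_0+g\,\psi\Big(x\frac{\partial}{\partial y}-y\frac{\partial}{\partial x}\Big)\right).
$$
Put $\nu=|z|+\rho$. We have $d_j\geq z^2/4$ on the caps and $d_j\geq\rho^{4M+2}$ everywhere. Thus $1/d=O(\nu^{-m(4M+2)})$, and the distance to the origin is $O(\nu^{1/2})$. We choose $n\geq2(M+4)+4m(4M+2)$, large enough to bound the degree of all the fields $\xi_F$.

{\bf Assumption.} In the remaining sections, $\eta$ is a smooth field with the same $n$-jet as $\xi_F$, and $\zeta=\eta/d$. Outside the origin, $\zeta$ and $\eta$ have the same oriented orbits.

By the choice of $n$, the equations of $\zeta$ are
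\begin{equation}\label{eq:cart}
\dot w=-z\rho^2w+g\psi\,Jw+e_w,\qquad \dot z=g-2z^2\rho^2+e_z,
\end{equation}
where $e_w$, $e_z$ and their first derivatives are $O(\nu^{M+4})$. For $|s|\leq3$, the equations of $\rho^{-3}\zeta$ are therefore
\begin{equation}\label{eq:polar}
\dot u=-2s+e_1,\qquad \dot s=G+e_2,\qquad \dot\theta=GA+e_3 .
\end{equation}
Here the $e_i$ and their first derivatives in $(u,s,\theta)$ are $O(\rho^M)$, and
$$
A=\rho\psi=\sum_{j=1}^m\kappa_j(s,\rho)\frac{\det(w,B_jw)}{|w|^2},\qquad
\kappa_j(s,\rho)=\frac{\rho^{2M}}{(s-j\rho^M)^2+\rho^{4M}} .
$$
As a function of $s$, $\kappa_j$ is a Poisson kernel of integral $\pi$, center $j\rho^M$ and width $\rho^{2M}$. For $1/4\leq|s|\leq3$, the function $A$ and its first derivatives are $O(\rho^M)$.

\begin{remark}\label{rk:isolated}
The origin is an isolated zero of $\eta$. Indeed, near the origin we have $\dot s>0$ for $|s|\leq1/2$ and $\dot u\neq0$ for $1/2\leq|s|\leq2$. On the punctured caps, $\dot z\geq z^4/32$ by \eqref{eq:capspeed}. Moreover, the orbits cross each of the punctured sections $\Sigma_{\pm1/2}$, $\Sigma_{\pm2}$ transversely, in the direction of increasing $s$.
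\end{remark}

\section{Crossing the central slab}
In $D[-\frac12,\frac12]$ we parameterize the orbits by $s$. By \eqref{eq:polar},
\begin{equation}\label{eq:du}
du/ds=O(|s|+\rho^M).
\end{equation}
In particular, $\rho$ varies by a bounded factor along each orbit of the slab. Following the orbits, we get an orientation preserving germ of homeomorphism
$$
\Pi:\Sigma_{-1/2}\to\Sigma_{1/2}.
$$
The corresponding map $\Pi_0$ for $\xi_0$ preserves $\theta$. Given $p\in\Sigma_{-1/2}\setminus\{0\}$, let $\rho_0=\rho_0(p)$ be the value of $\rho$ at the point where the $\zeta$-orbit of $p$ meets $s=0$.

\begin{proposition}\label{prop:crossing}
As a vector of $\R^2$, the point $\Pi(p)$ is a positive multiple of $T_p\,p$, for a matrix $T_p$ that satisfies $T_p=T(\rho_0)+O(\rho_0)$ uniformly in $p$.
\end{proposition}
\begin{proof}
Fix the orbit of $p$, so that $\rho=\rho(s)$ and the $e_i$ are given functions of $s$. Put $h=\rho_0^M$. The argument of a solution of a linear system $v'=Lv$ has derivative $\det(v,Lv)/|v|^2$. Hence, by \eqref{eq:polar}, $\theta(s)$ is the argument of the solution of $v'=L(s)v$ with $v(-1/2)=p$, where
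$$
L(s)=\big(1+O(h)\big)\sum_{j=1}^m\kappa_j(s,\rho(s))\,B_j(\rho(s))+O(h)\,J .
$$
Let $T_p$ be the transition matrix of this system from $-1/2$ to $1/2$.

Consider the intervals $I_j=[(j-\frac12)h,(j+\frac12)h)$. Define $L_0(s)=\kappa_j(s,\rho_0)B_j(\rho_0)$ for $s\in I_j$, and $L_0(s)=0$ outside these $m$ intervals. We claim that
\begin{equation}\label{eq:L1}
\int_{-1/2}^{1/2}\|L-L_0\|\,ds=O(h\rho_0^{-m}).
\end{equation}
On any range $|s|\leq ch$, estimate \eqref{eq:du} gives $\rho(s)=\rho_0(1+O(h^2))$. There, the kernel $\kappa_j(\cdot,\rho(s))$ has center $jh+O(h^3)$ and width $h^2(1+O(h^2))$. The center moves by $O(h)$ times the width, so on $I_j$ we have
$$
\kappa_j(s,\rho(s))=\kappa_j(s,\rho_0)\big(1+O(h)\big),\qquad B_j(\rho(s))=B_j(\rho_0)+O(h^2\rho_0^{-m}).
$$
Outside $I_j$ we have $\kappa_j(s,\rho(s))=O\big(h^2/(s-jh)^2\big)$. For $|s|\leq ch$ this follows from the position of the center. For $|s|\geq ch$, with $c$ large, it follows from $\rho(s)^M=O(h)$. Thus the integral of $\kappa_j(s,\rho(s))$ outside $I_j$ is $O(h)$. This proves \eqref{eq:L1}.

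Every transition matrix of $v'=L_0v$ is a product of at most $m$ factors $\exp(\tau B_j(\rho_0))$ with $|\tau|\leq\pi$. By Lemma \ref{lem:matrices}, these matrices have norm at most $K=O(\rho_0^{-m^2})$. Let $\mu$ be the integral in \eqref{eq:L1}. By variation of constants and Gronwall's inequality, $T_p$ differs from the corresponding matrix for $L_0$ by at most
$$
K(e^{K\mu}-1)=O\big(\rho_0^{M-(2m+1)m}\big)=O(\rho_0).
$$
The matrix for $L_0$ is $\exp(\tau_mB_m)\cdots\exp(\tau_1B_1)$, evaluated at $\rho_0$, where
$$
\tau_j=\int_{I_j}\kappa_j(s,\rho_0)\,ds=\pi+O(h).
$$
Replacing every $\tau_j$ by $\pi$ changes it by $O(h\rho_0^{-m^2-m})=O(\rho_0)$. Part (2) of Lemma \ref{lem:matrices} ends the proof.
\end{proof}

\section{Equivalence outside the central slab}
We show now that the other four pieces are equivalent to those of the model, whatever $F$ is. An {\em equivalence} on a piece is a germ of homeomorphism of that piece, preserving each of its boundary sections, that takes oriented orbits to oriented orbits. We treat the two upper pieces. The estimates that we use also hold after applying $\iota$ and reversing time, so the same statements are true for the lower pieces, with $x$ and $y$ interchanged.

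\begin{proposition}\label{prop:slab}
There is an equivalence $\Phi^+$ from $\zeta$ to $\xi_0$ on $D[\frac12,2]$ that changes the coordinates $(u,s,\theta)$ by $O(\rho^M)$.
\end{proposition}
\begin{proof}
Take a cut-off function $\chi(u,s)$ supported in $\{u\leq u_0,\ 1/4\leq s\leq3\}$ and equal to $1$ on $\{u\leq u_0-1,\ 1/3\leq s\leq5/2\}$, with derivatives bounded independently of $u_0$. Put
$$
Y=Y_0+\chi\,(\rho^{-3}\zeta-Y_0).
$$
If $-u_0$ is large, then $Y$ and $Y_0$ are $\Lambda$-Lipschitz, their $u$-components are at most $-1/4$, and $|Y-Y_0|\leq ce^{Mu}$. Let $\phi^t$ and $\phi_0^t$ be their flows. For $t\geq0$ we have
$$
\Big|\frac{d}{dt}\,\phi_0^{-t}(\phi^t(p))\Big|\leq e^{\Lambda t}\,\big|(Y-Y_0)(\phi^t(p))\big|\leq c\,e^{Mu(p)}e^{(\Lambda-M/4)t}.
$$
Since $M>4\Lambda$, the limit $\Phi=\lim_{t\to+\infty}\phi_0^{-t}\circ\phi^t$ exists and is continuous. It moves points by $O(e^{Mu})$ and satisfies $\Phi\circ\phi^t=\phi_0^t\circ\Phi$. Exchanging the two fields, we get a map $\Psi$ with the analogous properties. Then $\Psi\circ\Phi$ commutes with $\phi^t$, so
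$$
\mbox{dist}\big(\Psi\Phi(p),p\big)\leq e^{\Lambda t}\,\mbox{dist}\big(\Psi\Phi(\phi^tp),\phi^tp\big)=O\big(e^{(\Lambda-M/4)t}\big).
$$
Hence $\Psi\circ\Phi$ is the identity, and so is $\Phi\circ\Psi$ by the same argument. Thus $\Phi$ is a homeomorphism.

It remains to correct $\Phi$ so that it preserves the two sections. Take a smooth function $\beta(s)\in[0,1]$ equal to $0$ on $[3/4,3/2]$ and to $1$ at $s=1/2$ and $s=2$. On the slab, put
$$
\sigma=\beta(s)\,s+\big(1-\beta(s)\big)\,(s\circ\Phi).
$$
Where $s\notin(3/4,3/2)$, both $G$ and $G\circ\Phi$ are bounded below by a positive constant, and
$$
Y(\sigma)=\beta\,G+(1-\beta)\,(G\circ\Phi)+O(\rho^M)>0 .
$$
At such a point $p$, define $\Phi^+(p)$ by moving $\Phi(p)$ along its $Y_0$-orbit, for a time $O(\rho^M)$, until the coordinate $s$ equals $\sigma(p)$. Elsewhere put $\Phi^+=\Phi$. The correction is continuous, and it is an increasing reparameterization of each orbit. It sends the ends of the orbits on $\Sigma_{1/2}$ and $\Sigma_2$ to the same sections. Finally, $\Phi^+$ and its inverse change $\rho$ by a bounded factor, so they are continuous at the origin.
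\end{proof}

We denote by $\Phi^-$ the corresponding equivalence on $D[-2,-\frac12]$. The next two lemmas give the freedom needed to glue the pieces. Consider the double wedges
$$
W^+=\{|y|\leq|x|/4\},\qquad W^-=\{|x|\leq|y|/4\}.
$$

\begin{lemma}\label{lem:sym}
A germ of homeomorphism $f$ of $\Sigma_{1/2}$ that is the identity on $W^+$ extends to an equivalence $\hat f$ from $\xi_0$ to itself on $D[\frac12,2]$.
\end{lemma}
\begin{proof}
Recall that $\xi_0$ preserves $\theta$. On the part of the slab where $|y|\geq|x|/4$, the function $G$ is bounded below by a positive constant. There, every orbit goes from $\Sigma_{1/2}$ to $\Sigma_2$, and $\rho$ varies along it by a bounded factor. We send each point of the orbit of $p\in\Sigma_{1/2}$ to the point of the orbit of $f(p)$ with the same $s$. This map is the identity where $|y|=|x|/4$, and we extend it by the identity to the rest of the slab.
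\end{proof}

\begin{lemma}\label{lem:cap}
Every germ of homeomorphism of $(\Sigma_2,0)$ extends to an equivalence from $\zeta$ to $\xi_0$ on $C^+$.
\end{lemma}
\begin{proof}
By Remark \ref{rk:isolated}, the orbits of $\zeta$ in $C^+\cap\{0<z\leq z_0\}$, for small $z_0$, are graphs $w=w(z)$ that reach the height $z_0$. Followed backwards, each of them either meets $\Sigma_2\setminus\{0\}$ or tends to the origin. In \eqref{eq:cart}, the term $-z\rho^2w$ decreases $|w|$ and the term $g\psi Jw$ preserves it. Therefore
\begin{equation}\label{eq:capbound}
|w(z)|\leq|w(z_1)|+cz^{M+1}\qquad\mbox{ for } z_1\leq z\leq z_0 .
\end{equation}
An orbit that comes from the origin thus satisfies $|w|\leq cz^{M+1}$. In the region $|w|\leq z$ we have $\dot z\geq z^4/32$, while $\dot w$, $\partial_w\dot w$ and $\partial_w\dot z$ are $O(z^4)$. So $dw/dz$ is uniformly Lipschitz in $w$ there. By Gronwall's inequality, at most one orbit comes from the origin.

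Let $p\in\Sigma_2\setminus\{0\}$ tend to the origin. By \eqref{eq:capbound} and continuous dependence on initial conditions, every subsequential limit of the orbit of $p$ is an orbit with $|w|\leq cz^{M+1}$ for $0<z\leq z_0$. Hence there is exactly one orbit $\Gamma$ that comes from the origin, and the orbit of $p$ converges to it.

Now send $(p,\tau)\in\Sigma_2\times[0,\infty)$ to the point of height $z(p)+\tau$ on the orbit of $p$, where we use $\Gamma\cup\{0\}$ for $p=0$. This is a continuous bijection from the compact set $\{z(p)+\tau\leq z_0\}$ onto $C^+\cap\{z\leq z_0\}$, hence a homeomorphism. The same construction applies to $\xi_0$. In these product coordinates, a homeomorphism $f$ of $\Sigma_2$ extends as $f\times\mbox{id}$.
\end{proof}

\section{Homoclinic orbits and topological type}
We can now prove Theorem \ref{th:main}. Consider the germ of homeomorphism
$$
H=\Phi^+\circ\Pi\circ(\Phi^-)^{-1}\circ\Pi_0^{-1}:\Sigma_{1/2}\to\Sigma_{1/2}.
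$$
On the sections, $\Phi^\pm$ change $\theta$ by $o(1)$, so they preserve the winding number of small circles. Hence $H$ preserves the orientation.

Let $w\in W^-\setminus\{0\}$ have direction $\pm(a,1)$, with $|a|\leq1/4$. Put $p=(\Phi^-)^{-1}\Pi_0^{-1}(w)$ and $\rho_0=\rho_0(p)$. Then $p$ has direction $\pm(a+o(1),1)$. By Proposition \ref{prop:crossing}, the angle between $H(w)$ and the vector
\begin{equation}\label{eq:direction}
\pm\big(-1,\ a+\pi F(1/\rho_0)\big)
\end{equation}
tends to zero, uniformly as $w\to0$.

{\em First case: $F(t)\geq1$ for all large $t$.} By \eqref{eq:direction}, $H$ sends the upper half of $W^-\setminus\{0\}$ into $\{y>|x|\}$ and the lower half into $\{y<-|x|\}$. Define $f$ to be the identity on $W^+$ and to be $H$ on $W^-$. It is an embedding of the union of four sectors. Since $H$ preserves the orientation, the images of the eight boundary rays appear in the same cyclic order as the rays themselves.

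By the Schoenflies theorem, the germ of the region between two consecutive arcs issuing from the origin is homeomorphic to the germ of a half-plane. So $f$ extends over the four remaining sectors to a germ of homeomorphism of $\Sigma_{1/2}$. The germ
$$
f_-=\Pi_0^{-1}\circ f^{-1}\circ H\circ\Pi_0:\Sigma_{-1/2}\to\Sigma_{-1/2}
$$
is the identity on $W^-$. We extend $f$ and $f_-$ by Lemma \ref{lem:sym} and its lower version, and we put
$$
\Psi^+=\hat f^{-1}\circ\Phi^+,\qquad \Psi^-=\hat f_-\circ\Phi^- .
$$
These are equivalences from $\zeta$ to $\xi_0$ on the two outer slabs. On $\Sigma_{-1/2}$ they satisfy
$$
\Psi^+\circ\Pi=f^{-1}\circ H\circ\Pi_0\circ\Phi^-=\Pi_0\circ\Psi^- .
$$
Hence they extend to the central slab: we send each point of the $\zeta$-orbit of $p\in\Sigma_{-1/2}$ to the point of the $\xi_0$-orbit of $\Psi^-(p)$ with the same $s$. This extension and its inverse are continuous at the origin by \eqref{eq:du}. Finally, we extend to the two caps by Lemma \ref{lem:cap}. We obtain a germ of homeomorphism of $(\R^3,0)$ that takes the oriented orbits of $\eta$ to those of $\xi_0$.

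{\em Second case: both $F(t)\geq1$ and $F(t)\leq-1$ have arbitrarily large solutions.} Let $w=(0,y)$ with $y>0$ small. The number $\rho_0$ is a continuous function of $y$, comparable to $y^2$, so it takes all small positive values. By \eqref{eq:direction}, the second coordinate of $H(w)$ takes both signs for arbitrarily small $y$. Hence it vanishes along a sequence $w_k\to0$.

Put $p_k=(\Phi^-)^{-1}\Pi_0^{-1}(w_k)$. The point $\Phi^-(p_k)\in\Sigma_{-1/2}$ lies on $x=0$, and the point $\Phi^+(\Pi(p_k))\in\Sigma_{1/2}$ lies on $y=0$. By Lemma \ref{lem:model}, the symmetry $\iota$ and Proposition \ref{prop:slab}, the orbit of $p_k$ tends to the origin in both directions of time. Along this orbit we have $|z|\leq2\rho$ and $\rho=O(\rho(p_k))$. Thus $\eta$ has small homoclinic orbits. This ends the proof of Theorem \ref{th:main}.

\begin{remark}
The undecidability is not caused by a lack of finite determinacy. In Theorem \ref{th:undec}, each conclusion holds for all smooth fields with the same $n$-jet as $\eta_\lambda$, and $n$ does not depend on $\lambda$. Likewise, the set of $n$-jets all of whose representatives are equivalent to $\xi_0$ meets the line of Theorem \ref{th:line} in a dense set with dense complement. Hence it is neither subanalytic nor definable in any o-minimal structure.
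\end{remark}

\end{document}
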